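# Sharp quantum noise limits for nonlinear, phase-invariant amplifiers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A phase-invariant amplifier can undercut the linear noise limit if its gain depends on the input strength. We derive a closed-form lower bound on the noise in terms of the gain and the input strength alone. Amplifiers that add a fixed number of photons, and no others, attain it, and they do so at all input strengths at once. At every gain above unity the bound is within 1/16 of a photon of the true minimum. When the whole gain curve is prescribed, we obtain a bound that is never below those of Kouznetsov, Ortega and Rohrlich and can exceed them by any factor. We also determine which gain curves occur and when their bounds can be realized.

---

Amplifying a field of unknown phase costs noise. Let $a$ and $A$ be the annihilation operators of one mode at the input and at the output. For a coherent input $|\alpha\rangle$, the gain is $G=\langle A\rangle/\alpha$ and the noise is $D=\langle A^\dagger A\rangle-|\langle A\rangle|^2$. We call an amplifier phase-invariant if both depend only on $x=|\alpha|^2$. Linear amplifiers obey $D\ge |G|^2-1$ [1]. Kouznetsov, Ortega and Rohrlich [2] showed that nonlinear amplifiers can do better, and proved that $D\ge\max\{E,F\}$, where

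$$
E=\sum_{j\ge1}\frac{x^{j+1}}{j!}\left|G^{(j)}\right|^2,\qquad
F=\sum_{j\ge1}\frac{x^{j-1}}{j!}\left|(xG)^{(j)}\right|^2-1 . \tag{1}
$$

They left open which functions $G(x)$ occur, and whether these bounds can be attained in general.

Related work includes Refs. [3,4], amplifiers of normal operators [5], and optimal fidelities for Gaussian ensembles of inputs [6]. Recently te Riele and Propp [7] classified nonlinear amplifiers in which $A$ is a function of the field plus a field-independent noise operator. We make no assumption about the form of $A$. In this Letter we find the least noise compatible with a given gain, strengthen the bounds (1), and answer the two questions of Ref. [2].

An amplifier is a unitary $U$ acting on the field and on an internal system, with $A=U^\dagger aU$. The initial internal state $|0\rangle$ may be taken pure. We assume that $D$ is finite for all $x$. Put $\psi_n=U|n\rangle|0\rangle$, let $p_n(m)$ be the photon-number distribution of $\psi_n$, and define

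$$
\mu_n=\sum_m m\,p_n(m),\qquad \tau_n=\langle\psi_{n-1}|a|\psi_n\rangle,\qquad y_n=|\tau_n|^2,
$$

with $\tau_0=0$. Write $P_n=e^{-x}x^n/n!$ and $c_n=\sqrt{P_{n-1}P_n}=P_{n-1}\sqrt{x/n}$. Averaging over the phase of $\alpha$ gives

$$
G=\sum_{n\ge0}P_n\frac{\tau_{n+1}}{\sqrt{n+1}}=\frac1{\sqrt x}\sum_{n\ge1}c_n\tau_n,\qquad
D=\sum_{n\ge0}P_n\mu_n-x|G|^2 . \tag{2}
$$

(To justify the averaging, cut $a$ off at $L$ photons and let $L\to\infty$.) The curve $G(x)$ thus fixes every $\tau_n$, through the Taylor coefficients of $e^xG(x)$. The Schwarz inequality and $aa^\dagger=a^\dagger a+1$ give

$$
\mu_n\ge y_n,\qquad \mu_n+1\ge y_{n+1}. \tag{3}
$$

Equality in the first means $a\psi_n=\tau_n\psi_{n-1}$. Equality in the second means $a^\dagger\psi_n=\tau_{n+1}^*\psi_{n+1}$.

The bounds (1) are the Poisson averages of these two inequalities. Indeed, for $\hat g(x)=\sum P_ng_n$, Parseval's identity for the Poisson–Charlier polynomials reads $\sum P_n|g_n|^2=\sum_{j\ge0}x^j|\hat g^{(j)}|^2/j!$. The choices $g_n=\tau_{n+1}/\sqrt{n+1}$ and $g_n=\sqrt n\,\tau_n$ have $\hat g=G$ and $\hat g=xG$, and yield

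$$
E=\sum_{n\ge0}P_ny_n-x|G|^2,\qquad F=\sum_{n\ge0}P_n(y_{n+1}-1)-x|G|^2 . \tag{4}
$$

To construct amplifiers we use the standard form of a phase-covariant channel [8].

*Lemma.* Let $p_n$ be distributions with $\sum P_n\mu_n<\infty$ for all $x$. A phase-invariant amplifier with these $p_n$ and with given numbers $\tau_n$ exists if and only if

$$
|\tau_n|\le t_n\equiv\sum_{m\ge1}\sqrt{m\,p_{n-1}(m-1)\,p_n(m)}\qquad(n\ge1). \tag{5}
$$

*Proof.* For necessity, expand $\tau_n$ in the output photon number and apply the Schwarz inequality to each term. For sufficiency, choose unit vectors $e_n$ recursively so that $t_n\langle e_{n-1}|e_n\rangle=\tau_n$, and set

$$
\psi_n=\sum_m\sqrt{p_n(m)}\,|m\rangle\otimes|m-n\rangle\otimes e_n .
$$

The second factor is an internal register labeled by the integers. The $\psi_n$ are orthonormal, so they extend to a unitary $U$ on a large enough internal space. The vectors $a\psi_n$ are mutually orthogonal, and $\langle\psi_l|a|\psi_n\rangle=\tau_n\delta_{l,n-1}$. Hence Eq. (2) holds for every phase of $\alpha$. *(End of proof)*

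For an integer $k\ge0$, the *$k$-photon adder* is the map $|n\rangle\to|n+k\rangle$. It is deterministic, and has $\mu_n=n+k$ and $\tau_n=\sqrt{n+k}$ for $n\ge1$. Its gain is

$$
\Gamma_k(x)=\sum_{n\ge0}P_n\sqrt{1+\frac k{n+1}}\;. \tag{6}
$$

We use this formula for all real $k\ge0$. It increases continuously from $1$ to $\infty$ with $k$. Our main result is the following.

*Theorem 1.* Let $x>0$ and $|G(x)|\ge1$, and define $k$ by $\Gamma_k(x)=|G(x)|$. Then

$$
D(x)\ \ge\ D_*\equiv x+k-x|G(x)|^2 . \tag{7}
$$

Equality holds if and only if $k$ is an integer and the amplifier is the $k$-photon adder, up to a fixed phase rotation. For every real $k\ge0$, some amplifier with this gain at $x$ has

$$
D(x)\ \le\ D_*+\frac1{8\max\{2,\ x+\lfloor k\rfloor\}} . \tag{8}
$$

*Proof.* We combine the inequalities (3) with weights adapted to $k$. Set $w_0=0$ and $w_n=c_n/(Z\sqrt{n+k})$ for $n\ge1$, with $Z$ chosen so that $\sum w_n=1$. Define

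$$
u_n=\sum_{j=1}^n(w_j-P_{j-1}),\qquad v_n=\sum_{j=0}^n(P_j-w_j).
$$

Then $u_0=0$, $u_n+v_n=P_n$, and $u_n+v_{n-1}=w_n$.

Both sequences tend to zero. The ratio $w_j/P_{j-1}=Z^{-1}\sqrt{x/[j(j+k)]}$ is strictly decreasing, so the terms of $u_n$ change sign once, from positive to negative. Hence $u_n>0$ for $n\ge1$. The ratio $w_j/P_j$ vanishes at $j=0$ and equals $Z^{-1}\sqrt{j/[x(j+k)]}$ for $j\ge1$, so it is nondecreasing. Hence $v_n>0$ for $n\ge0$ in the same way.

Now use Eq. (3), followed by $z^2-z_0^2\ge2z_0(z-z_0)$:

$$
\begin{aligned}
D-D_*&=\sum_{n\ge0}(u_n+v_n)(\mu_n-n-k)\\
&\ge\sum_{n\ge1}u_n(y_n-n-k)+\sum_{n\ge0}v_n(y_{n+1}-n-1-k)\\
&=\sum_{n\ge1}w_n(y_n-n-k)\\
&\ge\frac2Z\sum_{n\ge1}c_n\left(|\tau_n|-\sqrt{n+k}\right)
\ \ge\ \frac{2\sqrt x}Z\left(|G|-\Gamma_k\right)=0 .
\end{aligned} \tag{9}
$$

All the weights are positive. Equality therefore requires, for every $n\ge1$, that $a\psi_n=\tau_n\psi_{n-1}$, that $a^\dagger\psi_{n-1}=\tau_n^*\psi_n$, and that $\tau_n=e^{i\chi}\sqrt{n+k}$ with a common phase $\chi$. Then $a^\dagger a\,\psi_n=(n+k)\psi_n$. So $k$ is an integer, and $\psi_n=e^{in\chi}|n+k\rangle\otimes e$ with a fixed internal state $e$. Conversely, the adder gives equality.

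To prove (8), write $k=l+\xi$ with $l=\lfloor k\rfloor$. Add $l+1$ photons with probability $\theta$, and $l$ photons otherwise, where $(1-\theta)\Gamma_l+\theta\Gamma_{l+1}=\Gamma_k$. This amplifier has $D=D_*+\theta-\xi$.

For $l\le\kappa\le l+1$, let $w_n$ be the weights above with $\kappa$ in place of $k$. Differentiating (6) gives

$$
-\frac{\partial_\kappa^2\Gamma_\kappa}{\partial_\kappa\Gamma_\kappa}
=\sum_{n\ge1}\frac{w_n}{2(n+\kappa)}
\le\sum_{n\ge1}\frac{w_n}{n+1+\kappa}
\le S\equiv\sum_{n\ge0}\frac{P_n}{n+1+\kappa}.
$$

The last step is summation by parts, using $v_n\ge0$. Moreover,

$$
xS=\sum_{n\ge1}P_n\frac{n}{n+\kappa}\le\sum_{n\ge0}P_n\frac{n+1}{n+1+\kappa}=1-\kappa S,
$$

so $S\le1/(x+\kappa)$. Also $\sum w_n/[2(n+\kappa)]\le1/2$.

With $\rho=1/\max\{2,x+l\}$, the function $e^{\rho\kappa}\partial_\kappa\Gamma_\kappa$ is therefore nondecreasing on $[l,l+1]$. It follows that $\theta\le(1-e^{-\rho\xi})/(1-e^{-\rho})$. By Hoeffding's lemma [9],

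$$
e^{-\rho\xi}\le1-\theta+\theta e^{-\rho}\le e^{-\rho\theta+\rho^2/8},
$$

and so $\theta-\xi\le\rho/8$. *(End of proof)*

The linear amplifier is not an adder, so $D_*<|G|^2-1$ whenever $x>0$ and $|G|>1$. Each adder with $k\ge1$ thus beats the linear limit at every nonzero input strength, and by the largest possible margin.

Theorem 1 does not follow from the bounds (1). For $\tau_n=\sqrt{n+k}$ with $k>0$, Eq. (4) gives $F=D_*$ and $E=D_*-ke^{-x}$. At fixed $\sum c_n\tau_n$, this choice is not a stationary point of $F$, because $P_{n-1}\tau_n/c_n$ depends on $n$. A nearby gain curve with the same value at $x$ therefore has $\max\{E,F\}<D_*$.

Since $\sum P_n/(n+1)=(1-e^{-x})/x$, the bound can also be written as

$$
D_*=ke^{-x}+x\,\mathrm{Var}\sqrt{1+k/(n+1)}\,, \tag{10}
$$

with $n$ distributed according to $P_n$. As $x\to0$ at fixed gain, $D_*$ tends to the linear limit. For large $x$, Jensen's inequality gives $x\le k/(|G|^2-1)\le x+1$. We may then linearize the square root about $n=x$, since the Poisson tails are exponentially small. For large gain at fixed $x$, Eq. (6) gives $\Gamma_k\sim V\sqrt{k/x}$, where $V=\sum c_n$. The two limits are

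$$
\lim_{x\to\infty}D_*=\frac14\left(|G|-\frac1{|G|}\right)^2,\qquad
\lim_{|G|\to\infty}\frac{D_*}{|G|^2}=x\left(\frac1{V^2}-1\right). \tag{11}
$$

By Eq. (8), the true minimum noise has the same limits. The factor $V^{-2}-1$ is the Holevo phase variance of the input. At high gain, the least noise referred to the input goes from one photon for weak fields to a quarter of a photon for bright fields.

Next suppose that the whole curve $G(x)$, and hence every $y_n$, is prescribed.

*Theorem 2.* For $x>0$,

$$
D\ \ge\ M\equiv\frac{E+F}2+\frac12\sum_{n\ge0}P_n\,|y_{n+1}-y_n-1|\ \ge\ \max\{E,F\}. \tag{12}
$$

The last inequality is strict if $y_{n+1}-y_n-1$ takes both signs. If $|G|>1$ anywhere, then $D>E$ at every $x>0$. Some amplifier with gain curve $G$ attains $D=F$ at one $x>0$, and then at all $x$, if and only if there is a probability distribution $r_j$ on $j=0,1,\dots$ with

$$
y_1y_2\cdots y_n=\sum_{j\ge0}r_j\,(j+1)(j+2)\cdots(j+n)\qquad\text{for all }n\ge1. \tag{13}
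$$

*Proof.* By Eq. (3), $\mu_n\ge\max\{y_n,y_{n+1}-1\}$. Averaging and using Eq. (4) gives $D\ge M$. Since $F-E=\sum P_n(y_{n+1}-y_n-1)$, the second inequality in (12) and its strictness follow from the triangle inequality.

If $D=E$, then $a\psi_0=0$ and $a\psi_n=\tau_n\psi_{n-1}$ for all $n\ge1$. By induction $\psi_n$ contains at most $n$ photons. Thus $y_n\le n$, and $|G|\le1$ everywhere by Eq. (2).

Next, $D=F$ holds exactly when $\mu_n+1=y_{n+1}$ for all $n$, a condition that does not involve $x$. In that case $(a^\dagger)^n\psi_0=\tau_1^*\cdots\tau_n^*\psi_n$. Taking norms gives (13) with $r=p_0$.

Conversely, assume (13). Put $Y_0=1$, $Y_n=y_1\cdots y_n$, and

$$
p_n(m)=\frac{m!}{(m-n)!}\,\frac{r_{m-n}}{Y_n}\qquad(m\ge n).
$$

These are normalized, and $m\,p_{n-1}(m-1)=y_n\,p_n(m)$. Hence $t_n=|\tau_n|$ and $\mu_{n-1}+1=y_n$, and the Lemma supplies the amplifier. *(End of proof)*

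Condition (13) is a discrete analog of Berger's moment criterion for subnormal weighted shifts [10]. It is restrictive, but our last theorem shows that the bounds become attainable for every slowly varying gain curve.

*Theorem 3.* (a) A function $G(x)$ is the gain of a phase-invariant amplifier with finite noise at all $x$ if and only if it extends to an entire function with $|G(z)|\le C_\varepsilon e^{\varepsilon|z|^2}$ for every $\varepsilon>0$.

(b) Let $\gamma(s)$ be bounded and nowhere zero for $s\ge0$, and twice continuously differentiable for $s>0$. Let $G_\Lambda(x)=\sum P_n\gamma(n/\Lambda)$ and $0<s_1<s_2$. There are amplifiers with gain exactly $G_\Lambda$ such that, as $\Lambda\to\infty$ and uniformly for $s=x/\Lambda\in[s_1,s_2]$, we have $G_\Lambda\to\gamma(s)$ and

$$
\lim D=\lim\max\{E,F\}=\max\left\{|s\gamma'|^2,\ |\gamma+s\gamma'|^2-1\right\}. \tag{14}
$$

*Proof.* (a) Write $e^zG(z)=\sum g_nz^n/n!$, so that $g_n=\tau_{n+1}/\sqrt{n+1}$. Finite noise and Eq. (3) imply $\sum|g_n|^2x^n/n!<\infty$ for all $x$. The growth condition follows from

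$$
|e^zG(z)|^2\le e^{|z|^2/x}\sum_n|g_n|^2x^n/n!\,.
$$

Conversely, $e^zG(z)$ satisfies the growth condition if $G$ does. Cauchy's estimate on the circle $|z|^2=n/(2\varepsilon)$ then gives $|g_n|^2/n!\le C_\varepsilon'(2e\varepsilon)^n$. So $\sum P_n(y_n+y_{n+1})$ converges for all $x$.

Put $L_0=0$ and $L_n=\lfloor4y_n\rfloor+1$. Let $p_n$ give probability $1/2$ to each of the values $L_n$ and $L_{n+1}-1$. Then

$$
t_n\ge\tfrac12\sqrt{L_n}\ge|\tau_n|,\qquad \mu_n\le2y_n+2y_{n+1}+1, \tag{15}
$$

and the Lemma applies.

(b) Here $\tau_{n+1}=\sqrt{n+1}\,\gamma(n/\Lambda)$. Put $f(s)=s|\gamma(s)|^2$, $\lambda=f'-1$, and $\lambda_+=\max\{\lambda,0\}$. Fix $\varepsilon>0$ and put $b=|\lambda|+\varepsilon$. Let $W$ be the set of integers $n$ with $s_1/2\le n/\Lambda\le2s_2$. For $n\in W$, with $f$, $\lambda$, $b$ evaluated at $n/\Lambda$,

$$
y_n=\Lambda f+O(1),\qquad y_{n+1}-y_n-1=\lambda+O(1/\Lambda).
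$$

All error terms are uniform on $W$ at fixed $\varepsilon$.

For $n\in W$ take $p_n(m)\propto\exp[-(m-m_n)^2/2\sigma_n^2]$ on the integers $m\ge0$, with

$$
m_n=y_n+\lambda_++\varepsilon,\qquad \sigma_n^2=\Lambda fb .
$$

Both parameters are of order $\Lambda$. By Poisson summation and the Gaussian tail bound, the moments equal their continuum values up to exponentially small errors. Since $\lambda_+$ and $fb$ are Lipschitz,

$$
\delta\equiv m_n-m_{n-1}-1=\lambda+O(1/\Lambda),\qquad \sigma_n^2-\sigma_{n-1}^2=O(1).
$$

Completing the square shows that $\sqrt{p_{n-1}(m-1)p_n(m)}$ is a constant $B$ times a normalized Gaussian. This Gaussian has mean $\bar m=m_n-\lambda/2+O(1/\Lambda)$ and variance $\sigma_n^2+O(1)$. Up to exponentially small errors,

$$
B^2=\frac{2\sigma_n\sigma_{n-1}}{\sigma_n^2+\sigma_{n-1}^2}\exp\left[-\frac{\delta^2}{2(\sigma_n^2+\sigma_{n-1}^2)}\right]=1-\frac{\lambda^2}{4\sigma_n^2}+O(\Lambda^{-2}).
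$$

Expand $\sqrt m$ about $\bar m$ through third order. The remainder is at most a constant times $\sqrt{\bar m}\,(m/\bar m-1)^4$ for all $m\ge0$. Using $\sigma_n^2=b\,\bar m+O(1)$, we obtain

$$
t_n^2=B^2\,\bar m\left[1-\frac{\sigma_n^2}{4\bar m^2}+O(\Lambda^{-2})\right]
=m_n-\frac{(b+\lambda)^2}{4b}+O(1/\Lambda).
$$

Now $(b+\lambda)^2/4b=\lambda_++\varepsilon^2/4b\le\lambda_++\varepsilon/4$. For large $\Lambda$, therefore, $t_n^2\ge y_n+\varepsilon/2$ whenever $n-1$ and $n$ both lie in $W$.

To define $p_n$ elsewhere, let $\eta=\Lambda^{-2}$, and let $q_n$ be the distributions constructed in (a) for the sequence $\tau_n/\eta$. Take $p_n=q_n$ outside $W$. At the two endpoints of $W$, replace $p_n$ by $(1-\eta)p_n+\eta q_n$.

If $n-1$ and $n$ lie in $W$, this lowers $t_n$ at most by the factor $1-\eta$, and (5) survives because $\eta y_n\to0$. For every other pair, both distributions dominate $\eta q$, and (5) follows from (15). The Lemma gives an amplifier with gain $G_\Lambda$.

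The values of $n$ outside $W$ or at its endpoints have $\mu_n=O(\Lambda^4(n+1))$, so their contribution to $D$ is exponentially small. Equations (2) and (4) now give, uniformly in $s$,

$$
G_\Lambda\to\gamma,\qquad E=x\,\mathrm{Var}\,\gamma(n/\Lambda)\to|s\gamma'|^2,\qquad F-E\to\lambda,\qquad D-E\to\lambda_++\varepsilon .
$$

Finally, $|s\gamma'|^2+\lambda=|\gamma+s\gamma'|^2-1$. Letting $\varepsilon\to0$ slowly enough as $\Lambda\to\infty$ proves (14). *(End of proof)*

As a first example, consider the one-photon adder, with

$$
G=\sum_nP_n\sqrt{\frac{n+2}{n+1}},\qquad D=x+1-xG^2 .
$$

Its gain falls from $\sqrt2$ to $1$ as $x$ grows. It is the bare raising operator of Susskind and Glogower [11]. Wiseman studied it as a gain mechanism free of stimulated emission [12]. It can be implemented by adiabatic passage [13], and has been demonstrated with a trapped ion [14]. The device is thus known; what Theorem 1 adds is its optimality among all phase-invariant amplifiers. In Eq. (13), the adders correspond to point masses $r_j$. The linear amplifiers with nonlinear refraction of Ref. [2] correspond to geometric $r_j$.

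The second example shows how far $M$ can exceed the earlier bounds. Take $G=G_0+\zeta e^{-2x}$ with $G_0\ge1$ and $0<\zeta<1$. Then $y_{n+1}=(n+1)[G_0+(-1)^n\zeta]^2$, and

$$
n(G_0+\zeta)^2\le\max\{y_n,y_{n+1}-1\}\le(n+1)(G_0+\zeta)^2 .
$$

As $x\to\infty$, we find from Eq. (4) that

$$
E/x\to\zeta^2,\qquad F/x\to\zeta^2,\qquad M/x\to2G_0\zeta+\zeta^2 .
$$

The ratio $M/\max\{E,F\}$ tends to $1+2G_0/\zeta$, which is unbounded as $\zeta\to0$. The earlier bounds are of second order in the distortion $\zeta$, while the unavoidable noise is of first order.

The third example concerns dynamic range. Suppose that $D\le\Delta$ for $x_1\le x\le x_2$. The leading terms of (1) give $|xG'|\le\sqrt\Delta$ and $|(xG)'|\le\sqrt{1+\Delta}$. Hence $|G(x_1)|\le\sqrt{1+\Delta}+\sqrt\Delta$, and integrating $(xG)'$ yields

$$
\min_{x_1\le x\le x_2}|G(x)|\ \le\ \sqrt{1+\Delta}+\frac{x_1}{x_2}\sqrt\Delta . \tag{16}
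$$

Theorem 3 shows that this inequality is sharp for bright fields. Choose $\gamma(s)=\sqrt{1+\Delta}+(s_1/s)\sqrt\Delta$ for $s\ge s_1/2$, continued smoothly as a bounded positive function. The limit (14) then equals $\Delta$ throughout $[s_1,s_2]$, and $\gamma(s_2)$ equals the right side of (16). At high gain, the largest possible noise advantage over a linear amplifier is therefore the factor $(1+x_1/x_2)^2$.

In summary, the least noise of a phase-invariant amplifier at given gain and input strength is $D_*$ whenever $k$ is an integer, and the photon adder is the only optimal device. For a prescribed gain curve, the bound $M$ improves on $E$ and $F$. We have characterized the possible gain curves and those that attain $F$, and shown that slowly varying curves attain $\max\{E,F\}$ asymptotically. We have not found a closed form for the minimum at noninteger $k$, where Eqs. (7) and (8) bracket it. Nor have we found one for an arbitrary prescribed curve, where the Lemma reduces the problem to minimizing $\sum P_n\mu_n$ under the convex constraints (5).
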